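\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\title{Ends of constant mean curvature surfaces in Sol$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that every properly embedded annular end of constant mean curvature $H>0$ in Sol$_3$ has bounded curvature and stays at bounded distance from a geodesic ray. Consequently, a properly embedded CMC surface of finite genus with two ends lies in a tube about a geodesic, and it is an annulus with two planes of symmetry if its horizontal flux vanishes.
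\end{abstract}

\section{Introduction}

In 1988, Meeks \cite{M1} proved that a properly embedded annular end of constant mean curvature $H>0$ in $\rr^3$ is contained in a solid half-cylinder, and that no properly embedded surface of this kind has finite genus and exactly one end. Soon afterwards, Korevaar, Kusner and Solomon \cite{KKS} showed that these ends are asymptotic to Delaunay surfaces, and that the examples of finite genus with two ends are rotational. The global theory of CMC surfaces of finite topology rests on these two papers.

The same questions were then asked in other homogeneous spaces. Hyperbolic space was treated by Korevaar, Kusner, Meeks and Solomon \cite{KKMS}. In $\mathbb H^2\times\rr$, surfaces with $H>1/2$ and one end were excluded by Espinar, G\'alvez and Rosenberg \cite{EGR}, and Mazet \cite{Ma} classified the surfaces of finite topology that are assumed to lie in a vertical cylinder.

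Here we work in Sol$_3$, that is, in $\rr^3$ with the metric
$$ds^2=e^{2x_3}dx_1^2+e^{-2x_3}dx_2^2+dx_3^2 .$$
Its compact embedded CMC surfaces were classified by Daniel and Mira \cite{DM} and Meeks \cite{M2}. On the noncompact side, Vr\v zina \cite{V} constructed embedded invariant annuli, and Klaser and Menezes \cite{KM} extended to Sol$_3$ the theory of Jenkins, Serrin \cite{JS} and Spruck \cite{S} for graphs with infinite boundary values. We describe arbitrary annular ends, for every $H>0$, with no assumption on their curvature, area or position.

The Killing fields of Sol$_3$ are spanned by
$$F_1=\partial_1,\qquad F_2=\partial_2,\qquad F_3=\partial_3-x_1\partial_1+x_2\partial_2 .$$
An annular end has a flux $\mu_i$ with respect to each $F_i$, see \eqref{flux}. Our main results are the following.

\begin{theorem}\label{T1}
Let $E\simeq\mathbb S^1\times[0,\infty)$ be properly embedded in {\rm Sol}$_3$ with constant mean curvature $H>0$. Then $E$ has bounded second fundamental form and linear area growth, and it is at finite Hausdorff distance from a geodesic ray. Moreover:
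\begin{enumerate}
\item[(i)] if $\mu_1\mu_2\neq0$, the ray is horizontal and parallel to the line $\mu_1x_1=\mu_2x_2$;
\item[(ii)] if $\mu_1\mu_2=0$, the ray is vertical. It points upwards if $\mu_1\ne0$ and downwards if $\mu_2\neq0$.
\end{enumerate}
\end{theorem}

For complete surfaces, the behavior of the ends forces symmetries.

\begin{theorem}\label{T2}
Let $\Sigma\subset{\rm Sol}_3$ be a connected, properly embedded surface of finite topology and constant mean curvature $H>0$. If all its ends point upwards (resp.\ downwards), then $\Sigma$ is a symmetric bigraph over a domain of a plane $x_2={\rm const}$ (resp.\ $x_1={\rm const}$).
\end{theorem}

\begin{theorem}\label{T3}
Let $\Sigma\subset{\rm Sol}_3$ be a connected, properly embedded surface of constant mean curvature $H>0$, with finite genus and two ends. Then $\Sigma$ stays at bounded distance from a geodesic. More precisely, let $\mu_1,\mu_2$ be the fluxes of one end.
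\begin{enumerate}
\item[(i)] If $\mu_1\mu_2\ne0$, the geodesic is horizontal.
\item[(ii)] If exactly one of $\mu_1,\mu_2$ vanishes, the geodesic lies in a plane of symmetry of $\Sigma$.
\item[(iii)] If $\mu_1=\mu_2=0$, then $\Sigma$ is an annulus with two planes of symmetry, the geodesic is their vertical line of intersection, and each horizontal plane cuts $\Sigma$ transversally in one Jordan curve.
\end{enumerate}
\end{theorem}

Properness is assumed throughout, and we do not prove that the ends converge to periodic surfaces.

The Euclidean proofs use reflections in planes of every direction. In Sol$_3$ there are only two families of reflection planes, and two planes of the same family are at distance zero from each other. We therefore argue in a different order. We first bound the area (Section 4) and prove that the flux through a compact planar slice has a sign (Section 5). The second step is an argument of Jenkins--Serrin type, based on the curves studied in \cite{KM}. With these tools we exclude limits with one end (Sections 6 and 7). It follows that a short essential loop passes through each point of $E$ (Section 8). The flux through these loops then locates the end (Section 9).

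\section{Preliminaries}

We fix $H>0$, and an $H$-surface is a surface of constant mean curvature $H$. Its unit normal $N$ is chosen opposite to the mean curvature vector. We write $N=(N_1,N_2,N_3)$ in the left invariant orthonormal frame $e^{-x_3}\partial_1$, $e^{x_3}\partial_2$, $\partial_3$, and use the same frame for other vectors. A translate always means a left translate. The letters $C,c_0$ denote positive constants that may change from line to line.

A Killing field $F$ is determined by its value at any point, and $|\nabla F|\le C|F|$. The planes $\Pi_c=\{x_1=c\}$ are totally geodesic, and the reflections in them are isometries. The isometry
\begin{equation}\label{flip}
(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3)
\end{equation}
turns each statement about $x_1$ into one about $x_2$. We use the following known facts.

\begin{enumerate}
\item[(P1)] (\cite{DM,M2}) For each $H>0$ there is a unique immersed $H$-sphere $S_H$, up to translations. It is embedded, and $N:S_H\to\mathbb S^2$ is a diffeomorphism.
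\item[(P2)] (\cite[Sections 2 and 10]{KM}) Put $y=e^{x_3}$. An $F_1$-invariant $H$-surface is the cylinder over a curve of Euclidean curvature $2H/y$ in the half-plane $(x_2,y)$. Every complete such \emph{$2H/y$-curve} is unbounded and crosses itself transversally.
\end{enumerate}

As in \cite{KM}, for a set $D$ in this half-plane we denote by $\ell(\partial D)$ its Euclidean perimeter and put $\I(D)=\int_Dy^{-1}{\rm d}a$, where ${\rm d}a$ is the Euclidean area element. Where an $H$-surface is a graph $x_1=u(x_2,y)$, the field $V=(N_2,N_3)$ satisfies
\begin{equation}\label{cmc}
\dv V=\frac{2H}{y},\qquad V=-y^2N_1\nabla u,
\end{equation}
with Euclidean divergence and gradient.

Let $\alpha$ be a cycle in an $H$-surface, $Q$ a 2-chain in Sol$_3$ with $\partial Q=\alpha$, and $F$ a Killing field. The flux
\begin{equation}\label{flux}
\mu(\alpha,F)=\int_\alpha\langle F,\eta\rangle+2H\int_Q\langle F,\nu\rangle
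\end{equation}
depends only on the homology class of $\alpha$ in the surface \cite{KKS,KKMS}. The conormal $\eta$ and the normal $\nu$ are oriented so that, when $Q$ is a domain in the surface, $\eta$ points outwards and $\nu=N$. For an annular end $E$ we put $\mu_i=\mu(\partial E,F_i)$. Then $\mu(\partial E,F)=\langle P(p),F(p)\rangle$ at every point $p$, where
\begin{equation}\label{P}
P=\big(\mu_1e^{-x_3},\ \mu_2e^{x_3},\ \mu_3+\mu_1x_1-\mu_2x_2\big)
\end{equation}
is the \emph{flux field} of $E$.

A limit of embedded surfaces may touch itself from the outside, so we need a slightly larger class.

\begin{definition}\label{weak}
A connected $H$-surface $\Sigma$ without boundary is \emph{weakly embedded} if it is the boundary of a connected 3-manifold $W$ which is properly immersed in Sol$_3$, injectively on its interior, with outward normal $N$.
\end{definition}

Connected properly embedded $H$-surfaces without boundary are weakly embedded. A weakly embedded surface has no transversal self-intersection, and it becomes embedded when pushed slightly into $W$. We regard sets such as $W\cap\Pi_c$ as subsets of the manifold $W$.

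\section{Some barriers}

Let $B$ be the compact region bounded by $S_{H/2}$, and $R=1+\operatorname{diam}B$. The first lemma is a form of the plane separation argument of Meeks \cite{M1}.

\begin{lemma}\label{link}
Let $\Sigma=\partial W$ be weakly embedded.
\begin{enumerate}
\item[(i)] Every point of $W$ is within distance $R$ of $\Sigma$.
\item[(ii)] A cycle $\alpha$ which is null-homologous in $\Sigma$ has linking number zero with every loop $\beta$ such that $\dist(\alpha,\beta)>R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, a translate of $B$ lies inside $W$. Moving it until it touches $\Sigma$ contradicts the maximum principle.

Suppose that (ii) fails, and remove from $\Sigma$ a thin regular neighborhood of $\alpha$. Up to a chain in this neighborhood, a 2-chain bounded by $\alpha$ is an integer combination of compact components of the remainder. So one such component $D$ has its boundary linked with $\beta$. After pushing it into $W$, we may assume that $D$ is embedded with mean curvature larger than $H/2$.

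Take the infinite cyclic cover of ${\rm Sol}_3\setminus\partial D$ defined by the intersection number with $D$. A lift $\widetilde D$ separates this cover. Carry a translate of $B$ along $\beta$. It never meets $\partial D$, so the motion lifts. After enough turns in the appropriate sense, the ball passes from the mean convex side of $\widetilde D$ to the other side. The first contact contradicts the maximum principle.
\end{proof}

The next argument is familiar from the study of the filling radius \cite{GL}.

\begin{lemma}\label{rays}
Let $\rho_1,\rho_2$ be divergent paths in the same annular end of a weakly embedded surface. Then that end contains a divergent path which stays within distance $2R+3$ of both $\rho_1$ and $\rho_2$.
\end{lemma}

\begin{proof}
Let $Z$ be the closed set of points of the end within distance $2R+2$ of both paths. It suffices to show that $Z$ has a noncompact component. If not, some essential Jordan curve in the end avoids $Z$ and meets both paths. Take a subarc $\alpha$ of it from $\rho_1$ to $\rho_2$. Complete $\alpha$ to a loop, using subarcs $\rho_i'\subset\rho_i$ and an arc $\alpha'$ very far from $\alpha$. Letting $\alpha'$ wind around the end, we can make this loop null-homologous.

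The closed $(R+1)$-neighborhoods of the three arcs $\alpha$, $\rho_1'\cup\alpha'$ and $\rho_2'$ have no common point, because $\alpha\cap Z=\emptyset$. A partition of unity therefore maps their union to the boundary of a triangle, with degree $\pm1$ on the loop. By Alexander duality, the loop links a closed curve outside this union. This contradicts Lemma \ref{link}.
\end{proof}

The following lemma is a variant of the height estimate in \cite{M2}.

\begin{lemma}\label{fold}
There is $K=K(H)$ such that $N_1$ vanishes somewhere in every intrinsic ball of radius $K$ of a weakly embedded surface.
\end{lemma}

\begin{proof}
Otherwise, after a reflection, there are arbitrarily large balls on which the Jacobi function $\langle F_1,N\rangle=e^{x_3}N_1$ is positive. They are stable, so their curvature is uniformly bounded at distance at least $1$ from the boundary \cite{RST}. Translates of them converge to a complete $H$-surface with bounded curvature, $N_1\ge0$, and no transversal self-intersection.

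If $\inf N_1=0$, a further limit has $N_1=0$ at one point, hence everywhere. This contradicts (P2). If $\inf N_1>0$, the projection to $\Pi_0$ is a covering, so the surface is an entire graph. Bringing $B$ from $x_1=-\infty$ until it touches the graph contradicts the maximum principle.
\end{proof}

\section{Area estimate}

In this section $M$ is an $H$-surface in a unit ball $B_1$ of Sol$_3$, where it bounds a region $W$ as in Definition \ref{weak}. Neither $M$ nor $W$ need be connected. We denote the second fundamental form by $A$, and call $p\in M\cap B_{1/2}$ \emph{$\delta$-good} if $|A|\le1/\delta$ on the intrinsic ball of radius $\delta$ about $p$. We start with a local form of the one-sided regular neighborhood theorem of Meeks and Tinaglia \cite{MT}.

\begin{lemma}\label{collar}
If $\delta$ is small and $p$ is $\delta$-good, then $W$ contains the ball of radius $c_0\delta^2$ tangent to $M$ at $p$.
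\end{lemma}

\begin{proof}
Near $p$, the surface contains an almost flat graph of radius comparable to $\delta$, on which $|\nabla A|\le C\delta^{-2}$. Push this graph into $W$ by the amount $t\delta^2\chi$, where $\chi$ is a bump function at scale $\delta$ that equals $1$ near $p$. The mean curvature changes by $O(t)$. So for $t\le c_0$ the mean curvature vector points away from the swept region. Hence the deformed graph cannot have a first contact with $M$, and the swept region lies in $W$. This region contains the required ball.
\end{proof}

\begin{proposition}\label{area}
There is $r_0>0$ such that, if $M$ has total genus at most $g$, then
$$\int_{M\cap B_{r_0}}(1+|A|^2)\le C(H,g).$$
\end{proposition}

\begin{proof}
Take $r_0$ small. Let $d$ be the distance to the center of $B_1$, $M_t=M\cap B_t$ and $a(t)=1+{\rm Area}(M_t)$, for $t\in[r_0,2r_0]$.

We first use the local Gauss--Bonnet argument of Ilmanen \cite{I}. For regular $t$, the curvature of $\partial M_t$ in Sol$_3$ satisfies $\kappa\le C(1+|A|)/|\nabla^Md|$. By Fenchel's theorem in a chart, $\partial M_t$ has at most $C\int_{\partial M_t}(1+\kappa)$ components. The Gauss equation and the Gauss--Bonnet formula then give
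$$\int_{M_t}|A|^2\le Ca(t)+C\int_{\partial M_t}\frac{1+|A|}{|\nabla^Md|}.$$
Multiply by $-(\psi^2)'(t)$, where $\psi$ decreases linearly from $1$ to $0$ on $[r+s,r+2s]$, and integrate. The coarea formula and Young's inequality yield
\begin{equation}\label{GB}
\int_{M_{r+s}}|A|^2\le Cs^{-2}a(r+2s).
\end{equation}

Now let $\delta=\varepsilon s$, with $\varepsilon<1/10$. By Lemma \ref{collar}, the inward normal segments of length $c_0\delta^2$ at the $\delta$-good points are disjoint. Comparing volumes, the good points have area at most $C\delta^{-2}$.

Suppose that $p$ is not good, and take $q$ within intrinsic distance $\delta$ of $p$ with $|A(q)|>1/\delta$. Rescale at a maximum of $(\delta-\dist_M(\cdot,q))|A|$. Schauder estimates show that $\int|A|^2\ge c_0$ on the intrinsic ball of radius $2\delta$ about $p$. So a maximal $4\delta$-separated set of such points in $M_r$ has at most $C\int_{M_{r+s}}|A|^2$ elements.

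The Voronoi cells of this set, cut off at radius $4\delta$, cover the points of $M_r$ that are not good. Each cell is star-shaped. The Jacobi equation along its radii bounds its area by $C\delta^2(1+\int_{\rm cell}|K_M|)$, where $K_M$ is the Gauss curvature. Adding these bounds and using \eqref{GB}, we obtain
$$a(r)\le C\varepsilon^{-2}s^{-2}+C\varepsilon^2a(r+2s).$$
Fix $\varepsilon$ with $C\varepsilon^2\le1/8$, and iterate from $r=r_0$ with $s_j=2^{-j-2}r_0$, $j\geq0$. Since $a(2r_0)<\infty$, we get $a(r_0)\le C$. Inequality \eqref{GB} also holds for radii in $[r_0/2,r_0]$, so the result follows after halving $r_0$.
\end{proof}

\begin{remark}\label{limit}
Consider embedded surfaces which satisfy the hypotheses of this section, with bounded genus, in all unit balls of larger and larger regions. Any complete, connected, smooth pointed limit of them is weakly embedded. Indeed, intrinsic unit balls have area at least $c_0$ by the monotonicity formula, so Proposition \ref{area} makes the limit proper. By Lemma \ref{collar} it has an embedded collar on its mean convex side. The inner boundary of this collar is properly embedded, so it separates {\rm Sol}$_3$, and this defines $W$.
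\end{remark}

\section{Flux formula}

Let $\Sigma=\partial W$ be weakly embedded. It is real analytic, and by (P2) the Jacobi function $e^{x_3}N_1$ is not identically zero. So the \emph{fold set} $\{N_1=0\}$ is a locally finite union of analytic arcs, along which $\nabla N_1\neq0$ except at isolated points. We call $c$ \emph{generic} if $\Pi_c$ is transversal to $\Sigma$ and $N_1$ has only simple zeros along $\Sigma\cap\Pi_c$. Almost every $c$ is generic. We call $\Pi_c$ a \emph{mirror} if $\Sigma$ is symmetric with respect to it. The mirrors form a discrete family, since $\Sigma$ is not $F_1$-invariant.

Fix a generic $c$ and a component $\Gamma$ of $W\cap\Pi_c$, with the coordinates $(x_2,y)$. For $q$ in the interior of $\Gamma$, let $w(q)\in(0,\infty]$ be the largest $t$ such that the segment $|x_1-c|<t$ of the $x_1$-line through $q$ is in the interior of $W$. If $w(q)<\infty$, an endpoint of this segment is on $\Sigma$. We let $V(q)=(N_2,N_3)$ at that endpoint, which defines $V$ almost everywhere on $\{w<\infty\}$.

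Near a point of $\partial\Gamma$ with $N_1\ne0$, the function $w$ is smooth and vanishes on $\partial\Gamma$. There $V$ is normal to $\partial\Gamma$, points outwards, and has length less than $1$.

\begin{lemma}\label{sigma}
On any open set where $w$ is bounded,
$$\dv V=\frac{2H}y+\sigma,$$
where $\sigma$ is a nonnegative measure. If $\sigma=0$, then $w$ is an analytic solution of the mean curvature equation outside a discrete set.
\end{lemma}

\begin{proof}
The function $w$ is subanalytic. Outside a locally finite union of arcs and points, the graph $x_1=c+w$ is a piece of $\Sigma$ or of its reflection in $\Pi_c$, with $N_1>0$, and \eqref{cmc} holds. Since $V$ is bounded, the points do not contribute to $\dv V$. Consider a generic point of an arc, with unit normal $n$ pointing from side $-$ to side $+$. The density of $\sigma$ there is $(V^+-V^-)\cdot n$. From each side, the endpoints of the segments converge to a point of $\Sigma$.

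Suppose that neither limit is in the fold set. Then both sheets extend across the arc as graphs $w^\pm$, and $w=\min(w^-,w^+)$. So $\nabla w^--\nabla w^+$ is a nonnegative multiple of $n$. The map $\nabla w\mapsto-V$ is the gradient of a strictly convex function. Hence the density is positive unless the two gradients agree. If they agree along the arc, then $w^-=w^+$ by unique continuation.

Suppose now that the limit from side $-$ is in the fold set. The two branches of the fold lie over side $-$. The segments start in the interior of $W$ and end on the branch they meet first. So the region between the branches is exterior to $W$, and $V^-=-n$. On the other side, either $|V^+|<1$, or $V^+=n$ by the same reasoning. In both cases the density is positive.
\end{proof}

\begin{lemma}\label{equal}
Suppose that $w$ is a solution in the interior of $\Gamma$, outside a closed set of length zero. Then either $\Pi_c$ is a mirror, or $N_1$ has no zero on $\partial\Gamma$ and $\partial\Gamma$ bounds a graph over $\Gamma$ contained in $\Sigma$.
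\end{lemma}

\begin{proof}
The exceptional set is removable, as for minimal graphs \cite{N}. To see this, take a small disk whose boundary avoids the set. Solve the Dirichlet problem on it with the boundary values of $w$ \cite[Section 4]{KM}. Test the difference of the two equations with a truncation of the difference of the solutions, multiplied by cutoff functions whose gradients tend to zero in $L^1$. Since $-V$ is bounded and strictly monotone in $\nabla w$, the solutions agree.

Thus $w$ is analytic in the interior of $\Gamma$. If $N_1>0$ somewhere on $\partial\Gamma$, the graph $x_1=c+w$ shares an open set with $\Sigma$, so it is contained in $\Sigma$. If $N_1<0$ somewhere, the same holds for $x_1=c-w$. If both signs occur, $\Pi_c$ is a mirror by analyticity. Otherwise $N_1$ has no zero on $\partial\Gamma$, because its zeros are simple.
\end{proof}

If $\Gamma$ is compact, the flux of $F_1$ along $\partial\Gamma$ is, up to orientation,
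$$\Phi(\Gamma)=\int_{\partial\Gamma}|V|\,{\rm d}\ell-2H\I(\Gamma).$$
The next result is related to the positive flux lemmas of \cite{KKMS,Ma}, but it makes no assumption on the position of $\Sigma$.

\begin{proposition}\label{positive}
If $\Gamma$ is compact, then $\Phi(\Gamma)\ge0$. If $\Phi(\Gamma)=0$ and $\Pi_c$ is not a mirror, then $\partial\Gamma$ is null-homologous in $\Sigma$.
\end{proposition}

\begin{proof}
If $w$ is bounded, then $\Phi(\Gamma)=\sigma(\Gamma)$, and the two lemmas give the result. In general, let $\Gamma_t=\{w>t\}$. Its closure meets $\partial\Gamma$ in finitely many points. For almost every $t$, the trace of $V$ on $\partial\Gamma_t$ from the side $\{w<t\}$ is $|V|$ times the outward normal of $\Gamma_t$, and $|V|=1$ where $w$ jumps. By \eqref{cmc} and the coarea formula,
$$\int_0^\infty\!\!\int_{\partial\Gamma_t}(1-|V|)\,{\rm d}\ell\,{\rm d}t=\int_{\{w<\infty\}}(1-|V|)|\nabla w|\,{\rm d}a\le\int_\Gamma y^{-2}{\rm d}a<\infty.$$
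We let $t\to\infty$ along a sequence on which $\int_{\partial\Gamma_t}(1-|V|)\to0$. Put $\E(D)=\ell(\partial D)-2H\I(D)$. The divergence theorem on $\{w<t\}$ gives
\begin{equation}\label{Phi}
\Phi(\Gamma)=\sigma({\rm int}\{w<t\})+\E(\Gamma_t)+o(1).
\end{equation}

\emph{Claim: $\E(D)>0$ for every $D\subset\Gamma$ of positive area.}

Otherwise $\E$ has a minimizer $D$ of positive area among the subsets of $\Gamma$. By the regularity theory for the obstacle problem, $\partial D$ consists of closed $C^{1,1}$ curves, with curvature $2H/y$ away from $\partial\Gamma$. Integrating $\dv V\ge2H/y$ over $D\setminus\Gamma_t$, we get
$$0\ge\E(D)-\E(D\cap\Gamma_t)\ge\int_{\partial D\cap\partial\Gamma}(1-|V|)\,{\rm d}\ell-o(1).$$
So $\partial D\cap\partial\Gamma$ has length zero, and $\partial D$ consists of closed $2H/y$-curves. This contradicts (P2) and proves the claim.

By \eqref{Phi}, $\Phi(\Gamma)\ge0$. If equality holds, then $\sigma=0$ and $\E(\Gamma_t)\to0$. By lower semicontinuity and the claim, $\bigcap_t\Gamma_t$ has area zero. Hence $\ell(\partial\Gamma_t)\to0$, and the closed set $\bigcap_t\overline{\Gamma_t}$ has length zero. Lemmas \ref{sigma} and \ref{equal} finish the proof.
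\end{proof}

\section{Planes of symmetry}

\begin{definition}
A weakly embedded surface is an \emph{$x_1$-bigraph} if, after a translation, $\Pi_0$ is a mirror and $N_1$ has the same sign ($+$, $0$ or $-$) as $x_1$.
\end{definition}

In this case each $x_1$-line meets the interior of $W$ in a symmetric segment, possibly empty. By Lemmas \ref{link} and \ref{fold}, $W$ is within distance $K+R$ of $\Pi_0$.

\begin{proposition}\label{sym}
Let $\Sigma=\partial W$ be weakly embedded and of finite genus. Suppose that, for almost every $c$, one of the halves $W\cap\{x_1\ge c\}$, $W\cap\{x_1\le c\}$ carries compactly supported Lipschitz functions $0\le\varphi_k\le1$ such that:
\begin{enumerate}
\item[(a)] $|\nabla\varphi_k|\le1$, and $\varphi_k=1$ on any given compact set for $k$ large;
\item[(b)] $\nabla\varphi_k$ is supported in a bounded number of unit balls, on which $x_3\to-\infty$ as $k\to\infty$.
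\end{enumerate}
Then $\Sigma$ is an $x_1$-bigraph.
\end{proposition}

\begin{proof}
Such a half contains no divergent path along which $x_3$ is bounded, since $\varphi_k$ would eventually equal $1$ on the whole path. This has two consequences. First, $W$ contains no complete $x_1$-line, so $w$ is locally bounded. Second, $W$ is not invariant under a nontrivial translation along $F_1$, so there is at most one mirror $\Pi_c$.

Let $c$ be generic. Apply the divergence theorem to $\varphi_kF_1$ on the given halves of $\Sigma$ and of $W$. Since $|F_1|=e^{x_3}$, condition (b) and Proposition \ref{area} give
$$\int_{\Sigma\cap\Pi_c}\varphi_k|V|\,{\rm d}\ell-2H\int_{W\cap\Pi_c}\frac{\varphi_k}y\,{\rm d}a\longrightarrow0 .$$
By Lemma \ref{sigma}, the left side equals $\int\varphi_k\,{\rm d}\sigma+\int V\cdot\nabla\varphi_k\,{\rm d}a$. The last integral tends to zero, because a hyperbolic unit disk at height $y$ has Euclidean size $O(y)$. So $\sigma=0$. By Lemma \ref{equal}, for almost every $c$ the plane $\Pi_c$ misses the fold set.

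The fold set is nonempty by Lemma \ref{fold}, and we have just shown that $x_1$ is constant on each of its arcs. Along such an arc, $\Sigma$ meets a plane $\Pi_c$ orthogonally, so this plane is a mirror by unique continuation. We may assume that the only mirror is $\Pi_0$. The fold set is then the fixed set of the reflection acting on $\Sigma$. Hence its complement has exactly two components $\Sigma^\pm=\{\pm N_1>0\}$, and the reflection exchanges them.

The function $x_1$ does not change sign on $\Sigma^+$, since otherwise $\Sigma^+$ would cross $\Sigma^-$ transversally. By Lemmas \ref{link} and \ref{fold}, $W$ is at bounded distance from $\Pi_0$. So a generic $x_1$-line that meets $W$ enters it through $\Sigma^-$ and then leaves it through $\Sigma^+$. This forces $x_1\ge0$ on $\Sigma^+$. Comparison with the minimal plane $\Pi_0$ gives $x_1>0$ there.
\end{proof}

\begin{remark}\label{double}
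Suppose that $\Sigma$ is both an $x_1$-bigraph and an $x_2$-bigraph, with mirrors through the $x_3$-axis. Then $W$ is within a distance $C(H)$ of this axis, and its horizontal slices are star-shaped about it. So the interior of $W$ meets the axis in an interval. The finite endpoints of this interval are the only critical points of the proper function $x_3|_\Sigma$. Thus $\Sigma$ is a sphere, a plane or an annulus, according to whether the interval is bounded, a half-line or the whole axis. Taking $\varphi_k=1$ in Proposition \ref{sym}, we see that this applies to $S_H$.
\end{remark}

\section{Surfaces with one end}

We need the analogue of the one-end theorem of \cite{M1} for limits of embedded surfaces.

\begin{proposition}\label{one}
No weakly embedded surface has finite genus and exactly one end.
\end{proposition}

\begin{proof}
Suppose that $\Sigma=\partial W$ is such a surface. We say that $x_i$ has a \emph{gap} if, for some $a<b$, there are divergent paths of $\Sigma$ in both $\{x_i\le a\}$ and $\{x_i\ge b\}$.

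\medskip
\emph{Claim 1: If $x_1$ has no gap, then $\Sigma$ is an $x_1$-bigraph.}

For almost every $c$, one of the two closed half-spaces bounded by $\Pi_c$, say $\{x_1\ge c\}$, meets $\Sigma$ only in compact components. Each of them bounds a compact region together with $\Pi_c$. Looking at the maximum of $x_1$, we see that its mean curvature vector points into that region. So every component of $W\cap\{x_1\ge c\}$ that meets $\Sigma$ is compact. A component that misses $\Sigma$ would be the whole half-space, which Lemma \ref{link}(i) excludes. Proposition \ref{sym} now applies, with characteristic functions of finite unions of components.

\medskip
\emph{Claim 2: $\Sigma$ is both an $x_1$-bigraph and an $x_2$-bigraph.}

If $x_1$ has a gap, Lemma \ref{rays} gives a divergent path $\tau$ at bounded distance from two distinct planes $\Pi_a,\Pi_b$. Hence
$$x_3\le C,\quad |x_1|\le Ce^{-x_3}\qquad\text{along }\tau .$$
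Similarly, a gap of $x_2$ gives a divergent path along which $x_3\ge-C$ and $|x_2|\le Ce^{x_3}$. The points within distance $2R+3$ of both paths form a bounded set. By Lemma \ref{rays} again, the two gaps cannot coexist. By \eqref{flip} and Claim 1, it remains to treat the case where $\Sigma$ is an $x_2$-bigraph, with mirror $x_2=0$, and $x_1$ has a gap. Then $\tau$ stays at bounded distance from the $x_3$-axis, and $x_3\to-\infty$ along it.

For $a$ very negative, consider
$$Q_a=\{x_3=a,\ |x_1|\le C_1e^{-a},\ |x_2|\le C_1e^a\},\qquad U_a=\{|x_3-a|\le C_2,\ |x_1|\le C_2e^{-a}\}.$$
Choose $C_1$ so that $\tau$ crosses the plane $x_3=a$ only inside $Q_a$, and stays at distance more than $R$ from $\partial Q_a$. Choose $C_2$ so that $U_a$ contains the $(R+1)$-neighborhood of $Q_a$. Let $G_a$ be the component of $W\setminus U_a$ that contains $\tau(0)$.

We show that $G_a$ is bounded. Otherwise it contains a divergent path. Projecting this path to the bigraph $\Sigma$ along $x_2$-lines, we get a divergent path $\tau'\subset\Sigma\setminus U_a$ starting at $\tau(0)$. Join $\tau$ and $\tau'$ by an arc far out in the end. The resulting loop links $\partial Q_a$ once. The homology of $\Sigma$ is carried by a fixed compact set, which is far from $Q_a$. Adding a cycle in that set, we make the loop null-homologous, and this contradicts Lemma \ref{link}.

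The sets $W\cap U_a$ have uniformly bounded diameter. So Proposition \ref{sym} applies to the functions equal to $\min\{1,\dist(\cdot,U_a)\}$ on $G_a$ and to zero elsewhere, as $a\to-\infty$. This proves Claim 2.

\medskip
By Remark \ref{double} and \eqref{flip}, we may assume that $x_3\to-\infty$ on $\Sigma$, and that the only critical point of $x_3$ is its maximum. We now compare $\Sigma$ with its tangent spheres, in the spirit of \cite{DM}. For $\nu\in\mathbb S^2$, let $z(\nu)$ be the height of the point of $S_H$ with normal $\nu$. The function $h=x_3-z(N)$ records the height of the translate of $S_H$ tangent to $\Sigma$. It tends to $-\infty$, so it has a maximum at some point $p$.

Let $S$ be the tangent translate at $p$. Near $p$, write $\Sigma$ as the normal graph of a function $f$ over $S$, with isothermal coordinates $\zeta$ centered at $p$. Since $\Sigma\ne S$, we have $f=f_m+O(|\zeta|^{m+1})$, where $f_m\neq0$ is a homogeneous harmonic polynomial of degree $m\ge2$.

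If a Killing field $F$ is tangent to $S$ at a point, then $\nabla\langle F,N\rangle=dN(F)$ there. So by (P1), the map taking $F$ to the 1-jet of $\langle F,N\rangle$ at any given point of $S$ is an isomorphism. It follows that the translate tangent to $\Sigma$ over $\zeta$ is $\exp(F_\zeta)S$, where $\langle F_\zeta,N\rangle$ and $f$ have the same 1-jet at $\zeta$ up to an error $O(|\zeta|^{2m-2})$. Moreover $h-h(p)=dx_3(F_\zeta)$. There are three cases.

If $p$ is not the top point, then $dx_3\neq0$ on $T_pS$. The leading term of $h-h(p)$ is then a directional derivative of $f_m$, which changes sign.

If $p$ is the top point and $m\ge3$, then $dx_3(F_\zeta)=\langle F_\zeta,N\rangle(p)$. Its leading term is $f_m-\zeta\cdot\nabla f_m=(1-m)f_m$, which also changes sign.

If $p$ is the top point and $m=2$, the differentials $dN$ of $\Sigma$ and $S$ at $p$ are distinct, have the same trace, and are diagonal by symmetry. So along one of the mirrors their entries satisfy $a_\Sigma>a_S>0$. Along the curve of $\Sigma$ in that mirror, with arclength $s$,
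$$h-h(p)=\frac{a_\Sigma}2\Big(\frac{a_\Sigma}{a_S}-1\Big)s^2+O(s^3).$$
In all three cases $p$ is not a maximum, a contradiction.
\end{proof}

\begin{corollary}\label{vertical}
A noncompact weakly embedded surface of finite genus at bounded distance from a vertical geodesic is an annulus as in Remark \ref{double}.
\end{corollary}

\begin{proof}
We may assume that the geodesic is the $x_3$-axis. By Lemma \ref{link}, $W$ is also at bounded distance from it. For $c\ne0$, $x_3$ is bounded above on the half of $W$ that $\Pi_c$ separates from the axis. Apply Proposition \ref{sym} with cutoff functions of $x_3$, and argue likewise for $x_2$. Proposition \ref{one} excludes the plane.
\end{proof}

\section{Limits of an annular end}

From now on $E$ is as in Theorem \ref{T1}. Outside a large coordinate ball, its unbounded component separates the space into two regions, one of which lies on the mean convex side. So Section 4 applies in every unit ball far from $\partial E$.

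Suppose that $|A|\to\infty$ along a sequence of points of $E$, and rescale at nearby points of almost maximal curvature. By Proposition \ref{area}, the limit is a complete, embedded, nonflat minimal surface in $\rr^3$ of genus zero and finite total curvature. By the theorem of L\'opez and Ros \cite{LR}, it is a catenoid. We call the corresponding small pieces of $E$ \emph{necks}. If $\alpha_k$ is the waist of a neck with center $q_k$, radius $r_k$ and axis $e_k$, then
\begin{equation}\label{neck}
\mu(\alpha_k,F)=2\pi r_k\big(\langle F(q_k),e_k\rangle+o(|F(q_k)|)\big).
\end{equation}
In particular, $\alpha_k$ is essential in $E$ and $|P(q_k)|\sim2\pi r_k$.

\begin{lemma}\label{loops}
An essential loop of length at most $C$ passes through every point of $E$.
\end{lemma}

\begin{proof}
We first show that the compact disks in $E$ have bounded intrinsic inradius. If not, take disks $D_k$ and points $p_k\in D_k$ that maximize the distance to $\partial D_k$, with this distance $d_k$ tending to infinity. Since the waists of necks are essential, the curvature is bounded on intrinsic balls of any fixed radius about $p_k$. Translate $p_k$ to the origin. By Remark \ref{limit}, a subsequence converges to a weakly embedded noncompact surface of genus zero.

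By Proposition \ref{one}, this limit has at least two ends. So some Jordan curve divides it into two unbounded parts. The corresponding curve in $D_k$ is within a fixed distance $C$ of $p_k$. It bounds a subdisk of $D_k$ which, for large $k$, contains points at distance $C+1$ from the curve. These points are at distance at least $d_k+1$ from $\partial D_k$, a contradiction.

Hence there is $C$ such that every intrinsic ball of radius $C$ far from $\partial E$ contains an essential loop. Indeed, a ball without one can be enclosed in a disk. The fundamental group of the ball is generated by loops through its center of length at most $2C+1$, so one of these is essential. The remaining points lie in a compact set.
\end{proof}

Such a loop represents a nonzero multiple of $[\partial E]$, and it spans a 2-chain of bounded area and diameter in Sol$_3$. So \eqref{flux} gives
\begin{equation}\label{bound}
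|P|\le C\quad\text{on }E .
\end{equation}
Let $\gamma:[0,\infty)\to E$ be a unit speed ray that minimizes the distance to $\partial E$. Every essential loop meets $\gamma$, so all of $E$ is within bounded intrinsic distance of $\gamma$.

The bubbling in the next lemma is of a known type, compare \cite{BST}. What matters for us is that the flux determines the direction of the necks.

\begin{lemma}\label{limits}
Let $s_k\to\infty$. Let $E_k$ be the translate of $E$ that takes $\gamma(s_k)$ to the origin, and let $P_k$ be its flux field. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] $E_k$ converges smoothly to a weakly embedded annulus with flux field $\lim P_k$. An essential loop of length at most $C$ passes through each point of this annulus.
\item[(b)] $P_k\ne0$ and $P_k\to0$, and $E_k$ converges to a chain $(S_j)_{j\in\mathbb Z}$ of translates of $S_H$. The spheres $S_{j-1}$ and $S_j$ are tangent at a point $q_j$, where their normals are, respectively, a positive and a negative multiple of $\widehat P(q_j)$. Here $\widehat P=\pm\lim P_k/|P_k(0)|$, with a sign independent of $j$.
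\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the curvature is bounded on each intrinsic ball about the origin. The limit is then weakly embedded, has genus zero, and is within bounded intrinsic distance of a minimizing line. So it has two ends, and (a) holds.

Otherwise there are necks. By \eqref{neck}, $P_k\to0$, and all necks at bounded distance from the origin have radii comparable to $r_k=|P_k(0)|$. Their axes, oriented towards the end, converge to the direction of $\widehat P$. Their waists are disjoint and essential, so they are linearly ordered. By Proposition \ref{area}, there are boundedly many necks in each bounded region, and away from them the convergence is smooth.

Rescale one side of a neck by a length that tends to zero but is much larger than $r_k$. Any limit is an embedded minimal surface of genus zero and finite total curvature, with removable punctures. It cannot be a catenoid, since the flux along its waist would be much larger than $r_k$. So it is a plane. Thus each side of a neck continues, up to a small fixed size $\delta$, as a sheet that is almost flat at every scale. The sheet may have one further small hole, at the next neck.

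We check that the normal of this sheet does not turn from one scale to another. Apart from the scale of the further hole, where the normal is almost constant, the sheet consists of long conformal cylinders with coordinate $\zeta=t+i\theta$. On them the metric is $\lambda^2|d\zeta|^2$, where $\lambda$ is comparable to the distance to the neck and grows geometrically with $t$. Let $G$ be a stereographic projection of $N$. By \cite[Section 3]{DM}, $|G_\zeta|\le C\lambda$ as long as $G$ is bounded. The oscillation of $G$ on each circle is small, and
$$\Big|\frac d{dt}\int_0^{2\pi}G\,d\theta\Big|=2\Big|\int_0^{2\pi}G_\zeta\,d\theta\Big|\le C\max_\theta\lambda .$$
So the mean of $G$ changes by $O(\delta)$ in total.

It follows that the limit of the sheet is a graph over a punctured disk. It extends smoothly across the puncture, where its normal is that of the adjacent end of the catenoid. The two limit sheets at a neck are therefore tangent, with opposite normals. By the maximum principle, their mean curvature vectors cannot point towards each other. This gives the signs in (b).

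Finally, fill in the punctures. A piece between two consecutive necks becomes an immersed sphere, which is a translate of $S_H$ by (P1). Suppose that there were a first or a last neck. The piece beyond it would have genus zero and would be within bounded intrinsic distance of a ray, so it would have one end. It would be weakly embedded as in Remark \ref{limit}, because by the maximum principle another sheet can touch it at the puncture only from the outside. This contradicts Proposition \ref{one}.
\end{proof}

\begin{lemma}\label{plane}
If an annulus as in Lemma \ref{limits}(a) has $\mu_1=0$, it is at bounded distance from a plane $\Pi_c$. If $\mu_1=\mu_2=0$, it is an annulus as in Remark \ref{double}.
\end{lemma}

\begin{proof}
The short loop through $p$ has its $x_1$-coordinate in the interval $J_p$ with center $x_1(p)$ and radius $Ce^{-x_3(p)}$. Suppose that two of these intervals are disjoint. Take a generic $c$ between them such that $\Pi_c$ is not a mirror. Then $\Pi_c$ separates two essential loops, so it contains an essential Jordan curve of the annulus. Choose such a curve that is innermost in $\Pi_c$. Let $\Gamma$ be the planar region inside it and outside the inessential curves of intersection that it encloses. Then $\partial\Gamma$ generates the homology of the annulus.

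If $\Gamma\subset W$, Proposition \ref{positive} gives $|\mu_1|=\Phi(\Gamma)>0$. If $\Gamma$ lies on the other side, the second term in \eqref{flux} changes sign, and
$$|\mu_1|=\int_{\partial\Gamma}\sqrt{1-N_1^2}\,{\rm d}\ell+2H\I(\Gamma)>0 .$$
Both cases are impossible. So the compact intervals $J_p$ meet pairwise, and therefore have a common point $c$. This is the first assertion.

If also $\mu_2=0$, the annulus is at bounded distance from a plane of each family, hence from a vertical geodesic. Corollary \ref{vertical} then applies.
\end{proof}

\begin{lemma}\label{chain}
If a chain as in Lemma \ref{limits}(b) has $\widehat P_2=0$ and $\widehat P_1\neq0$, then $\widehat P_3/\widehat P_1$ is unbounded on the points $q_j$.
\end{lemma}

\begin{proof}
After an isometry, $\widehat P$ is a positive multiple of $(e^{-x_3},0,x_1)$. Suppose that the numbers $\lambda_j=(x_1e^{x_3})(q_j)$ are bounded. The normals of $S_j$ at $q_j$ and $q_{j+1}$ are positive multiples of $-(1,0,\lambda_j)$ and $(1,0,\lambda_{j+1})$. So these two points lie on opposite sides of the mirror $x_1={\rm const}$ of $S_j$, at a definite distance from it. Hence
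$$x_1(q_{j+1})-x_1(q_j)\ge c_0e^{-x_3(q_j)} .$$
Both points lie on the other mirror of $S_j$. Along that curve of $S_j$, the height is an increasing function of $N_3$, by (P1).

If some $\lambda_j$ is positive, it follows that $q_{j+1}$ is higher than $q_j$, and that $\lambda_{j+1}\ge\lambda_j+c_0$. By induction the sequence is unbounded. If all $\lambda_j\le0$, then $q_j$ is at least as high as $q_{j+1}$, and $|\lambda_j|\ge|\lambda_{j+1}|+c_0$ for all $j$. The sequence is again unbounded.
\end{proof}

We call a limit in Lemma \ref{limits} \emph{vertical} if it is an annulus as in Remark \ref{double}, or a chain with $\widehat P=(0,0,\pm1)$. In the second case the spheres are stacked along a vertical geodesic.

In a vertical limit, each set $\{|x_3-a|\le2\}$ is connected. By Proposition \ref{area} and the lower area bound for intrinsic balls, its intrinsic diameter is less than some $T=T(H)$. So along a minimizing line in the limit, two points at distance at least $T$ differ in height by more than $2$. By continuity, all these differences have the same sign.

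Put $p_j=\gamma(jT)$ and $z_j=x_3(p_j)$. We call an index $j$ \emph{monotone} if $z_{j+1}-z_j$ and $z_j-z_{j-1}$ have the same sign and absolute value at least $1$. We have proved the following.

\begin{lemma}\label{mono}
If the limit along a sequence $p_{j_k}$ is vertical, then $j_k$ is monotone for large $k$.
\end{lemma}

\section{Structure theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\dist(p_j,p_{j\pm1})\le T$, we have
\begin{equation}\label{step}
|x_1(p_{j\pm1})-x_1(p_j)|\le Ce^{-z_j},\qquad|x_2(p_{j\pm1})-x_2(p_j)|\le Ce^{z_j}.
\end{equation}
We say that $E$ \emph{rises} if $z_{j+1}\ge z_j+1$ for all large $j$. In that case, summing the geometric series in \eqref{step} gives a number $x_\infty$ such that
\begin{equation}\label{rise}
|x_1-x_\infty|\le Ce^{-x_3},\qquad|x_2|\le Ce^{x_3}\qquad\text{on }E.
\end{equation}
So an end that rises is at finite Hausdorff distance from an upward vertical ray.

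Observe also that $E$ has bounded curvature if case (b) of Lemma \ref{limits} never occurs. Linear area growth will follow from Proposition \ref{area} once $E$ is known to be close to a ray. Up to \eqref{flip}, there are three cases.

\medskip
\emph{Case 1: $\mu_1\mu_2\neq0$.} By \eqref{P} and \eqref{bound}, both $x_3$ and $\mu_1x_1-\mu_2x_2$ are bounded on $E$. So $E$ is at bounded distance from the line
$$\mu_1x_1=\mu_2x_2,\qquad e^{2x_3}=|\mu_1/\mu_2|,$$
which is a geodesic. Being proper and having one end, $E$ follows one half of this line. Since $|P|^2\ge2|\mu_1\mu_2|$, case (b) does not occur.

\medskip
\emph{Case 2: $\mu_1=\mu_2=0$.} Now $|P|$ is constant, so case (b) does not occur. By Lemma \ref{plane}, every limit is vertical. So all large indices are monotone, and either $E$ or its image under \eqref{flip} rises.

\medskip
\emph{Case 3: $\mu_1\ne0$ and $\mu_2=0$.} After a translation, $P=\mu_1(e^{-x_3},0,x_1)$. By \eqref{bound}, $x_1$ is bounded and $x_3$ is bounded below on $E$. Put $L=|P_3/P_1|=|x_1|e^{x_3}$. Assume, for a contradiction, that $E$ does not rise.

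We will use the following observation twice. Let $J$ be a set of monotone indices $j\geq j_0$. Suppose that, for each $j\in J$, the higher of its two neighbors either belongs to $J$ or equals $j_0-1$. \emph{Then $J$ is finite.} Indeed, if the higher neighbor of some $j\in J$ were $j+1$, induction would show that $E$ rises. So it is always $j-1$. Hence $z_j\le z_{j_0-1}-(j-j_0+1)$ for $j\in J$, while $z_j$ is bounded below.

Consider first a limit along which $z_j\to\infty$ and $L(p_j)\to\infty$. In case (a) its horizontal fluxes vanish, and in case (b) we have $\widehat P=(0,0,\pm1)$. So the limit is vertical. Therefore, for $Z$ and $j_0$ large, all indices in
$$J=\{j\ge j_0:\ z_j\ge Z,\ L(p_j)\ge Z\}$$
are monotone. At the higher neighbor of $j\in J$, \eqref{step} gives $L\ge e\,(L(p_j)-C)\ge Z$. By the observation, $J$ is finite.

Consequently $L$ is bounded on the part of $E$ where $x_3$ is large. By Lemma \ref{chain}, a limit along which $z_j\to\infty$ cannot be a chain. So it is of type (a), and it is vertical by Lemma \ref{plane}. Thus the observation applies to $\{j\ge j_0:z_j\ge Z'\}$ for $Z'$ large. It follows that $x_3$ is bounded on $E$.

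Then $|P|\ge c_0$ on $E$, and any limit is an annulus of type (a) on which $x_1$ and $x_3$ are bounded. Since $\mu_2=0$, Lemma \ref{plane} shows that $x_2$ is bounded on it as well. This is impossible for a proper noncompact surface. Hence $E$ rises.

It remains to exclude case (b). If $P\to0$ along a divergent sequence in $E$, then $x_\infty=0$ in \eqref{rise}. So $L$ is bounded on $E$, and Lemma \ref{chain} shows that no limit is a chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{flip}, we may assume that all ends point downwards. By Theorem \ref{T1} and Lemma \ref{link}(i), $W$ is at bounded distance from finitely many downward vertical rays. So Proposition \ref{sym} applies to the functions
$$\varphi_k=\min\{1,\max\{0,x_3+k\}\}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The boundaries of the two ends are homologous, so the ends have the same fluxes up to sign.

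If $\mu_1\mu_2\ne0$, Case 1 above places both ends near the same horizontal geodesic. This proves (i).

If $\mu_1\ne0=\mu_2$, both ends point upwards. By Theorem \ref{T2}, $\Sigma$ has a mirror $x_2={\rm const}$. This is a totally geodesic hyperbolic plane, and by \eqref{rise} both ends are close to geodesic rays in it. Any two such rays lie at bounded distance from one complete geodesic of the plane. Together with \eqref{flip}, this proves (ii).

Finally, let $\mu_1=\mu_2=0$. By Corollary \ref{vertical}, it suffices to show that $\Sigma$ is at bounded distance from a vertical geodesic. If one end points upwards and the other downwards, take the geodesic whose $x_1$-coordinate is the limit of $x_1$ on the first end, and whose $x_2$-coordinate is the limit of $x_2$ on the second.

Otherwise we may assume that both ends point upwards, and it suffices to show that $x_1$ has the same limit on them. Suppose not. Choose a generic $c$ strictly between the two limits, such that $\Pi_c$ is not a mirror. By \eqref{rise} and Lemma \ref{link}(i), $W\cap\Pi_c$ is compact. Its boundary is homologous to the boundary of an end. So the numbers $\Phi(\Gamma)$ of its components add up to $\pm\mu_1=0$. By Proposition \ref{positive}, each of them vanishes and each $\partial\Gamma$ is null-homologous. Then the boundary of an end is null-homologous in $\Sigma$, which is impossible because $\Sigma$ has two ends.
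\end{proof}

\end{document}
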